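\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hyp}{\operatorname{Hyp}}

\begin{document}

\title{Surgeries on genus one knots that do not bound acyclic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a genus one Seifert surface in the boundary of an acyclic $4$--manifold contains a non-separating slice curve with framing $s$. Etnyre and Tosun, extending work of Fickle, showed that $\frac1{s\pm1}$ surgery on its boundary bounds an acyclic manifold. They stated a conjecture, going back to Fintushel and Stern, that the same holds for $\frac1{k(s\pm1)}$ surgery. We show that in this generality the conjecture is false for every $k\geq2$. In fact the theorem fails for the slope $\frac1n$ whenever neither $sn$ nor $4sn+1$ is a square. We also show that $\frac1s$ surgery always bounds a rationally acyclic manifold. The conjecture for knots in $S^3$ remains open.
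\end{abstract}

\maketitle

\section{Introduction}

Every integral homology $3$--sphere bounds a contractible topological $4$--manifold, but deciding which ones bound an acyclic smooth $4$--manifold is an old and difficult problem. Gauge theory and Floer theory provide many obstructions. General constructions are much rarer, and one of the most useful is due to Fickle \cite{Fickle}. In this paper we study how far it can be extended. All manifolds are smooth, compact and oriented unless we say otherwise.

Let $W$ be an acyclic, respectively rationally acyclic, $4$--manifold. Let $K\subset\partial W$ be a knot with a genus one Seifert surface $F$, and let $b\subset F$ be a non-separating simple closed curve that is slice in $W$. The \emph{$F$--framing} $s$ of $b$ is the framing given by $F$, measured against the framing given by the slice disk. Etnyre and Tosun \cite[Theorem~1]{ET} proved that $\frac1{s\pm1}$ surgery on $K$ bounds an acyclic, respectively rationally acyclic, manifold. Fickle had treated the case where $\partial W=S^3$ and $b$ is unknotted. Further applications were given in \cite{DKSTT}.

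Fickle's paper records a conjecture of Fintushel and Stern that the slope may be replaced by $\frac1{k(s\pm1)}$ for any $k\geq0$. In \cite[Remark~4]{ET} this conjecture is stated in the generality of the theorem just quoted, which settles the case $k=1$. Our main result disproves that statement, and rules out almost every other slope too.

\begin{theorem}\label{main}
Let $W$ be the acyclic manifold $(\Sigma(2,3,11)\setminus \mathring B^3)\times[0,1]$. Let $s$ and $n$ be integers such that neither $sn$ nor $4sn+1$ is a perfect square. Then there is a knot $K\subset\partial W$, with a genus one Seifert surface $F$ containing a non-separating unknotted curve of $F$--framing $s$, such that $\frac1n$ surgery on $K$ does not bound an acyclic $4$--manifold.
\end{theorem}

\begin{corollary}\label{cor}
Fix a sign $\pm$. For every $k\geq2$, the conjecture for the slope $\frac1{k(s\pm1)}$ fails for all integers $s$ outside a set of density zero. For every $s$ with $s(s\pm1)\neq0$, it fails for all $k$ outside a set of density zero. In particular, $k=1$ is the only positive integer for which it holds.
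\end{corollary}

\begin{example}
For $k=2$ take $s=3$ and $n=8$, so that $sn=24$ and $4sn+1=97$. The conjectured application to $\Sigma(2,3,12k+1)$ uses the framing $s=-1$ and the slopes $-\frac1{2k}$. For this framing Theorem~\ref{main} gives a counterexample with $k=4$.
\end{example}

Both exceptions in Theorem~\ref{main} have a geometric source. When $n=s\pm1$ we have $4sn+1=(2s\pm1)^2$. When $n=s$ the product $sn$ is a square, and here we can add a slope to the rational part of the Etnyre--Tosun theorem.

\begin{theorem}\label{rational}
Let $W$ be rationally acyclic, and let $K$, $F$, $b$ and $s$ be as above. Then $\frac1s$ surgery on $K$ bounds a rationally acyclic $4$--manifold.
\end{theorem}

\begin{example}
The Seifert surface of the right-handed trefoil contains unknots with framings $-1$ and $-3$, see \cite{DKSTT}. So Theorem~\ref{rational} recovers the rational balls bounded by $\Sigma(2,3,7)$ and $\Sigma(2,3,19)$, found by Fintushel and Stern \cite{FS84} and by Akbulut and Larson \cite{AL}. Related results for $\pm1$ surgeries are due to Simone \cite{Simone}.
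\end{example}

\begin{remark}
One would like to show that the acyclic conclusion holds for all $(W,K,F,b)$ only when $sn=0$ or $n=s\pm1$. We fall short of this. The Rokhlin invariant gives counterexamples when $sn$ is odd, so the undecided pairs are the remaining ones for which $sn$ is an even square or $4sn+1$ is a square. Our method also needs the fundamental groups of $W$ and $\partial W$. It does not decide the conjecture for knots in $S^3$, or the case of $\Sigma(2,3,12k+1)$, and it does not obstruct rationally acyclic fillings.
\end{remark}

Theorem~\ref{main} follows from a Fox--Milnor type condition for homology cobordisms. Put $\Sigma=\Sigma(2,3,11)$ and $\F=\Q(\cos\frac{2\pi}{11})$. The Fuchsian representation of the $(2,3,11)$ triangle group lifts to a representation $\alpha$ of $\pi_1(\Sigma)$ in $SL_2(\R)$, with traces in $\F$. Given a knot $J\subset\Sigma$, take any annulus with core $J$ and plumb onto it a small unknotted annulus whose core $b$ has framing $s$. Call the resulting surface $F$ and its boundary $K(J,s)$.

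\begin{theorem}\label{norm}
Let $n>0$ and suppose $\tau=\operatorname{tr}\alpha(J)\neq\pm2$. If $\frac1n$ surgery on $K(J,s)$ is homology cobordant to $\Sigma$, then
\[
\Delta=1+sn(4-\tau^2)
\]
is a norm from $\F(\sqrt{\tau^2-4})$ to $\F$.
\end{theorem}

To prove this we attach a number $\nu\in\Z/2$ to the scheme of representations that extend over a homology cobordism. Instanton theory shows that $\nu=1$. If $\Delta$ is not a norm, the Witt class of a twisted intersection form shows that $\nu=0$.

\begin{remark}
The use of instantons to extend a representation over a homology cobordism goes back to \cite{FS90,Furuta} and was developed in \cite{Daemi,NST}. The closest earlier work is that of Mares, Nozaki and Taniguchi \cite{MNT}, who apply a Galois automorphism to such an extension in order to bound simplicial volume. They need one extension to exist, whereas we need the parity of the number of extensions. Witt classes of twisted intersection forms are a classical obstruction for suitable covers, where the twisted homology can be controlled \cite{CG,Cha10}. We have no such control. Its place is taken by the isotropy of a normal cone, an idea borrowed from Oh and Thomas \cite{OT}; see also \cite{BJ}. Expressing a virtual count through a Segre class follows Siebert \cite{Siebert}.
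\end{remark}

\section{Bounding rationally acyclic manifolds}

We begin with Theorem~\ref{rational}, which is independent of the rest of the paper. The proof recasts Fickle's argument in terms of double twist knots, and ends as in \cite{AL}.

\begin{proof}[Proof of Theorem~\ref{rational}]
Put $Y=\partial W$. Write $F$ as an annular neighborhood $A$ of $b$ with one band attached, and let $c$ be a small circle around the band. Let $Y'$ be the result of $\frac1n$ surgery on $K$ and $0$ surgery on $c$.

After the surgery on $c$ alone, the small disk bounded by $c$ closes up to a sphere that meets $F$ in a cocore of the band. Cut along this sphere and retract the two halves of the band. This shows that the surgered pair is obtained from $(Y,A)$ by removing a small ball at each component of $\partial A$ and gluing the two spheres so that the arcs of $A$ on them match. Hence $Y'$ depends only on $(Y,A)$ and $n$, and we may assume that the band is short, unknotted and untwisted.

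Now $K\cup c$ is the Bing double of $b$, formed with the framing given by $A$. A symmetry of the Borromean rings interchanges its two components. So $Y'$ is also the result of $0$ surgery on $K$ and $\frac1n$ surgery on $c$. That is, $Y'$ is $0$ surgery on the knot $K'$ bounding the plumbing of $A$ with a small $(-n)$--twisted annulus.

Remove from $W$ a small ball centered on the slice disk for $b$. What is left of the disk gives a concordance from $K'$ to the double twist knot in $S^3$ with twisting parameters $s$ and $-n$. For $n=s$ this knot is slice in a rational homology ball \cite{Cha07}; see also \cite{Lee}. Gluing in that ball, we find that $K'$ is slice in a rationally acyclic manifold with boundary $Y$. The exterior of the disk is a rational homology $S^1\times B^3$ with boundary $Y'$. Attach the $2$--handle that undoes the surgery on $c$. The new boundary is $\frac1s$ surgery on $K$. It is a rational homology sphere, so the new $4$--manifold is rationally acyclic.
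\end{proof}

\section{Flat connections}\label{flat}

Orient $\Sigma$ as $-\frac12$ surgery on the left-handed trefoil and put $\pi=\pi_1(\Sigma)$. The quotient of $\pi$ by its center is the $(2,3,11)$ triangle group. This group is perfect, and it is arithmetic \cite{Takeuchi}. So it has finite index in $\mathcal O^1/\pm1$, where $\mathcal O^1$ is the group of norm one units of an order in a quaternion algebra $\HH$ over $\F$. The field $\F$ has degree five, and $\HH$ is ramified at four of its five real places. Since $\Sigma$ is a homology sphere there is a unique lift $\alpha\colon\pi\to\mathcal O^1$.

Let $N$ be the norm form of $\HH$, let $\g\subset\HH$ be the pure quaternions, and put $q=N|_\g$. Let $G=\operatorname{Aut}(\HH)=SO(\g,q)$. As a variety over $\F$, this is the complement of the quadric $N=0$ in $\PP(\HH)=\PP^3$. We use two facts about $\alpha$.

\begin{enumerate}
\item[(A)] The four ramified places turn $\alpha$ into four $SU(2)$ representations. By \cite{FS90} these are all the irreducible flat connections on $\Sigma$, they satisfy $H^*(\Sigma;\g)=0$, and their Floer gradings have the same parity. Their Chern--Simons invariants are, up to a common sign, $e^2/264$ for $e=1,7,13,19$. These are distinct modulo $1$.
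\item[(B)] If $\pi$ acts on $\HH$ by left multiplication, then $H^*(\Sigma;\HH)=0$. Indeed, $\Sigma$ is aspherical, and the generator of the center of $\pi$ acts by $-1$ because the triangle group has an element of order two.
\end{enumerate}

Fix $J$, $s$ and $n$ as in Theorem~\ref{norm}. Put $\eta=\tau^2-4$, so that $\Delta=1-sn\eta$. We may assume $\Delta\neq0$. Let $M$ be $\frac1n$ surgery on $K=K(J,s)$. Attaching $(+1)$--framed $2$--handles to $\Sigma\times[0,1]$ along $n$ Seifert-parallel copies of $K$ gives a positive definite cobordism $P$ from $\Sigma$ to $M$. The knot $K$ is null-homotopic, since it is the commutator of $J$ and $b$. Hence $\pi_1(P)=\pi$, and $H_2(P)$ is generated by spheres. In particular $\alpha$ extends over $P$ and restricts to $M$.

\begin{lemma}\label{form}
We have $H^*(M;\g)=0$. If $q_P$ is the intersection form of $P$ with coefficients in $\g$, then in the Witt group of $\F$
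\[
q_P-nq=\phi,
\]
where $\phi$ is a non-zero scalar multiple of $\langle1,-\eta\rangle\otimes\langle1,-\Delta\rangle$.
\end{lemma}

\begin{proof}
Let $t\in\pi$ be the class of $J$. Work in the universal cover $\R^3$ of $\Sigma$. A lift of $K$ is homologous, within the preimage of $F$, to $\pm(1-t)\tilde b$. The same holds for parallel copies of $F$. The curve $b$ and its push-off lie in a ball and have linking number $s$. So the equivariant linking number of $K$ with a parallel copy is $s(2-t-t^{-1})$. The intersection matrix of $P$ over $\Z[\pi]$ is therefore
\[
I+s(2-t-t^{-1})U,
\]
where $U$ is the $n\times n$ matrix with all entries $1$.

The element $\alpha(t)$ generates a subfield $\F(\sqrt\eta)$ of $\HH$. Split $\g$ into the axis of $\Ad\alpha(t)$ and the orthogonal plane. On the axis $2-t-t^{-1}$ acts by $0$. On the plane it acts by $4-\tau^2=-\eta$, and there $q$ is a multiple of $\langle1,-\eta\rangle$. The forms $I-s\eta U$ and $I$ on $\F^n$ agree on the orthogonal complement of $(1,\dots,1)$, and take the values $n\Delta$ and $n$ on that vector. This gives the formula. It also shows that $q_P$ is non-singular, and together with (A) this gives $H^*(M;\g)=0$.
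\end{proof}

From now on suppose that $X$ is a homology cobordism from $\Sigma$ to $M$. Put
\[
\widehat X=X\cup_M(-P).
\]
This is a negative definite cobordism between two copies $\Sigma_0$ and $\Sigma_1$ of $\Sigma$. It has $H_1(\widehat X)=0$, and $H_2(\widehat X)\cong\Z^n$ is generated by spheres.

We next define the scheme of flat connections. Let $Y$ be $X$ or $\widehat X$. Triangulate $Y$ and order the vertices. Choose a forest $\mathcal F$ in the $1$--skeleton that contains all interior vertices and in which each tree meets $\partial Y$ in exactly one vertex. Label the edges of $\partial Y$ by fixed elements of $G(\F)$ representing $\Ad\alpha$, and label the edges of $\mathcal F$ by $1$. The labelings $x=(x_{ij})$ of the remaining edges form a variety $T$, which is a product of copies of $G$. We put $x_{ii}=1$ and $x_{ji}=x_{ij}^{-1}$. Multiplying the labels around the triangles not contained in $\partial Y$ gives a morphism $r$ from $T$ to another product of copies of $G$. Set
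\[
Z=r^{-1}(1).
\]
This is an affine scheme over $\F$, possibly non-reduced. It classifies flat $G$--bundles on $Y$ together with an identification with the given flat bundle on $\partial Y$. As $\pi_1(\Sigma)\to\pi_1(P)$ is an isomorphism, $X$ and $\widehat X$ give the same scheme $Z$. Note that $Z\neq T$, since $H^1(Y,\partial Y)\neq0$ forces there to be an edge outside $\partial Y\cup\mathcal F$.

Let $\overline T\supset T$ be the corresponding product of copies of $\PP^3$. Recall Springer's theorem that an anisotropic quadric has no closed point of odd degree \cite{Lam}. Over any extension of $\F$ where $\HH$ remains a division algebra, it shows that all closed points of $\overline T\setminus T$ have even degree. Over such a field the degree modulo $2$ is thus well defined on $CH_0(T)$, and hence on $CH_0(Z)$. Define
\[
\nu(Z)=\deg s_0(Z,T)\in\Z/2,
\]
where $s_0(Z,T)$ is the zero-dimensional part of the Segre class. The class $c(T_T)\cap s(Z,T)$ depends only on $Z$ \cite[Example~4.2.6]{Fulton}, and the tangent bundle of $T$ is trivial. So $\nu(Z)$ can be computed using either $X$ or $\widehat X$. Segre classes commute with field extension, so it can also be computed over any field where $\HH$ remains a division algebra.

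To compare $Z$ with spaces of connections we use the standard construction of almost flat bundles \cite{CGM}. Fix an embedding of $\F$ in $\R\subset\C$ at which $\HH$ ramifies, and write $|r(x)|$ for the distance from $r(x)$ to $1$.

\begin{lemma}\label{almost}
For $x\in T(\C)$ near $Z(\C)$ there is a $G(\C)$--bundle on $Y$ with a connection $A_x$ that equals the fixed flat connection near $\partial Y$. It depends holomorphically on $x$ and is real for real $x$. In suitable frames over the open stars of the vertices, the transition functions are $x_{ij}+O(|r(x)|)$ and the connection forms are $O(|r(x)|)$. These estimates hold with all derivatives, locally uniformly in $x$.
\end{lemma}

\begin{proof}
Choose smooth functions $\chi_i$ supported in the open stars, with $\sum\chi_i^2=1$ and constant in the collar direction near $\partial Y$. The block matrix $\Pi=(\chi_i\chi_jx_{ij})$ is a symmetric endomorphism of the trivial bundle $\bigoplus_i\g$, and $\Pi^2-\Pi=O(|r(x)|)$. Take the image of the nearby spectral projection, with the connection induced from the trivial one.

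Over the star of $i$ put $\varepsilon_i(v)=(\chi_jx_{ji}v)_j$. Then $\varepsilon_i^T\varepsilon_i=1$ and $\varepsilon_i^Td\varepsilon_i=0$. Up to errors $O(|r(x)|)$ we also have $\varepsilon_i\varepsilon_i^T=\Pi$ and $\varepsilon_j=\varepsilon_ix_{ij}$. Projecting and orthonormalizing the $\varepsilon_i$ gives the frames. Near $\partial Y$ the matrix $\Pi$ is already a projection, and it does not depend on $x$.
\end{proof}

\section{Counting instantons}

This section contains all of the gauge theory. We use the standard analysis of instantons on manifolds with cylindrical ends \cite{Donaldson}.

\begin{proposition}\label{odd}
We have $\nu(Z)=1$.
\end{proposition}

\begin{proof}
We take $Y=\widehat X$ and proceed in four steps.

\smallskip
\noindent{\bf Step 1: an odd count.}
For a homology sphere, let $\delta$ be the homomorphism on the Floer complex that counts index one trajectories from an irreducible flat connection to the trivial connection. A negative definite cobordism with $H_1=0$ induces a chain map $\Phi$, and Fr\o yshov \cite[Section~3]{Froyshov} proves over $\Z$ that $\delta\Phi-\delta$ factors through the Floer differential of the incoming end. The differential vanishes for $\Sigma(2,3,5)$ and for $\Sigma$, so with either as the incoming end we have $\delta\Phi=\delta$.

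On $\Sigma(2,3,5)$, oriented as $-1$ surgery on the left-handed trefoil, $\delta$ is non-zero modulo $2$. Indeed there is exactly one trajectory, coming from the line of charge one instantons on $S^4$ that are invariant under the binary icosahedral group. A $(-1)$--framed handle along a parallel copy of the trefoil gives a negative definite cobordism from $\Sigma(2,3,5)$ to $\Sigma$. So $\delta$ is non-zero modulo $2$ on $\Sigma$ as well.

Now let $\Phi$ be the map induced by $\widehat X$, defined with small perturbations. For a generator $\beta$ in the degree where $\delta$ is defined, let $e(\beta)$ be the topological energy of index one connections from $\beta$ to the trivial connection. By (A) these numbers are distinct. An index zero connection on $\widehat X$ from $\beta$ to $\beta'$ has topological energy $e(\beta)-e(\beta')$. So $\langle\Phi\beta,\beta'\rangle=0$ if $e(\beta')>e(\beta)$. Among the generators with $\delta\beta$ odd, choose $\beta$ with $e(\beta)$ least. Then $\delta\Phi\beta=\delta\beta$ shows that $\langle\Phi\beta,\beta\rangle$ is odd. For the rest of the proof we embed $\F$ in $\R$ by the place that turns $\alpha$ into $\beta$.

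\smallskip
\noindent{\bf Step 2: a finite-dimensional model.}
Attach cylindrical ends to $\widehat X$. Let $\mathcal B$ be the Hilbert manifold of gauge classes of $SU(2)$ connections of topological energy zero that are asymptotic to $\beta$ at both ends. We use $L^2_4$ connections with a small exponential weight, and write $\|\cdot\|$ for the weighted $L^2_3$ norm. The section $A\mapsto F_A^+$ is Fredholm of index zero. On $\mathcal B$ we have $\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}$, so its zeros are the flat connections.

Since $H^1(\widehat X;\Z/2)=0$ and $\Ad\beta$ has trivial centralizer, points of $\mathcal B$ may be viewed as $SO(3)$ connections identified with $\Ad\beta$ at infinity. Parallel transport from infinity, and then along $\mathcal F$, frames every vertex. The holonomies along the remaining edges define a smooth submersion
\[
\hol\colon\mathcal B\to T(\R).
\]
It maps the flat connections bijectively onto the compact set $Z(\R)$. Here we use that $H_2(\widehat X)$ is spherical, so that every flat $SO(3)$ bundle has $w_2=0$.

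At a flat connection $A$, a decaying $1$--form with $d_A^+a=0$ is closed. If it also lies in $\ker d(\hol)$, then it is exact. So the derivative of $F^+$ is injective on $\ker d(\hol)$, with cokernel of dimension $m=\dim T$. Near the flat connections choose a smooth rank $m$ bundle $E$ of self-dual forms that represents this cokernel. By the implicit function theorem, $\hol$ identifies a neighborhood of the flat connections in $\{A: F_A^+\in E\}$ with a neighborhood $V$ of $Z(\R)$ in $T(\R)$. Write $A(x)$ for the inverse map, and put
\[
\zeta(x)=F^+_{A(x)}.
\]
This is a section of $E\to V$ with zero set $Z(\R)$. As the perturbations tend to zero, the solutions counted by $\langle\Phi\beta,\beta\rangle$ converge to flat connections, since there is no energy available for bubbling or breaking. So that count is the Euler number of $(E,\zeta)$ modulo $2$, and this Euler number is odd.

We claim that near $Z(\R)$ there is a constant $C$ with
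\begin{equation}\label{compare}
C^{-1}|r(x)|\leq|\zeta(x)|\leq C|r(x)|.
\end{equation}
The holonomy around a triangle, extended along the ends if necessary, is controlled by the curvature. So $|r(x)|\leq C\|F_{A(x)}\|$. The operator $d_A$ on anti-self-dual forms has injective symbol. By (A) it has closed range and finite-dimensional kernel on the weighted spaces. The Bianchi identity $d_AF_A^-=-d_AF_A^+$ therefore gives
\[
\|F_A^-\|\leq C\bigl(\|F_A^+\|+\|F_A^-\|_{L^2}\bigr)\leq C'\|F_A^+\|,
\]
uniformly near the flat connections. This proves the first inequality.

For the second, note that in a local trivialization $A\mapsto(\hol(A),F_A^+\bmod E)$ is a local diffeomorphism near each flat connection. It sends $A(x)$ to $(x,0)$. By Lemma~\ref{almost} it sends $A_x$ to $(x,0)+O(|r(x)|)$. So $A(x)$ is within $O(|r(x)|)$ of $A_x$, whose curvature is $O(|r(x)|)$. This proves \eqref{compare}.

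\smallskip
\noindent{\bf Step 3: the Stiefel--Whitney classes of $E$ vanish.}
Put $B=Z(\R)$. This is a compact semialgebraic set, hence a finite complex, and we may assume that $V$ deformation retracts onto it. Over $B$ the class $[TV]-[E]$ is the index of the family $d_A^*\oplus d_A^+$, and $TV$ is trivial. So it suffices to show that this index has trivial Stiefel--Whitney classes.

The flat connections can be represented by a family that is constant outside the interior of $X$. Fix a trivialization of the bundle on $\partial X$. The complexified adjoint bundle of the family, minus the trivial bundle of rank three, then defines a class
\[
y\in K\bigl((X,\partial X)\times B\bigr).
\]
Since $\partial X\neq\emptyset$, the manifold $X$ has an almost complex structure. This identifies the symbol of $d^*\oplus d^+$ with the real symbol underlying $\bar\partial^*\oplus\bar\partial$, as in \cite[Section~7.1]{DK}. By excision and the index theorem for real families \cite{AS}, our index is, up to trivial bundles, the real class underlying $\operatorname{Ind}(y)$. Here
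\[
\operatorname{Ind}\colon K^*\bigl((X,\partial X)\times B\bigr)\to K^*(B)
\]
is the $K^*(B)$--linear topological index defined by the complex symbol.

Choose an arc $\ell$ joining the two components of $\partial X$. After changing the trivialization on $M\times B$ by a map $B\to SO(3)$, we may extend it over $\ell\times B$. This changes $y$ by a class in $K^1(X,\partial X)\cdot K^{-1}(B)$. Such a class is killed by $\operatorname{Ind}$, because $K^1$ of a point is zero.

The bundle is now pulled back from $S\wedge B_+$, where $S=X/(\partial X\cup\ell)$ has the homology of $S^4$. So it lifts to an $SU(2)$ bundle $\mathcal V$. The group $\widetilde K^*(S)$ is generated by one even class $u$, with $u^2=0$ and with Adams operation $\psi^2u=4u$. Write $\mathcal V=2+u\kappa$ with $\kappa\in K(B)$. Then
\[
y=\mathcal V^2-4=4u\kappa .
\]
As $\Lambda^2\mathcal V$ is trivial, $\psi^2\mathcal V=\mathcal V^2-2$. This says that $\psi^2(4\kappa)=4\kappa$. On classes of rank zero, $\psi^2$ acts on the successive quotients of the skeletal filtration by powers $2^j$ with $j\geq1$. So the rank zero part of $4\kappa$ is killed by a product of numbers $1-2^j$, and has odd order. Thus $\operatorname{Ind}(y)$, an integer multiple of $4\kappa$, has odd order modulo trivial bundles. Its Stiefel--Whitney classes vanish, and so $w(E)=1$.

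\smallskip
\noindent{\bf Step 4: the Euler number equals $\nu(Z)$.}
By Hironaka's theorem there is a birational morphism $p\colon\widetilde T\to\overline T$ of smooth projective varieties over $\R$ such that the closure of $Z$ pulls back to a divisor $D$ with simple normal crossing support. Birational invariance of Segre classes \cite[Section~4.2]{Fulton} gives $\nu(Z)\equiv D^m$ modulo $2$. Let $\lambda$ be the real line bundle on $\widetilde T(\R)$ defined by $D$, and let $\sigma$ be its canonical section. Reduction modulo $2$ of intersection numbers \cite{BH} gives
\[
\nu(Z)=\langle w_1(\lambda)^m,[\widetilde T(\R)]\rangle .
\]

We have $\overline T(\R)=T(\R)$, so the zero set of $\sigma$ is $p^{-1}(B)$. Near this set $\sigma$ is a monomial in local coordinates, and by \eqref{compare} the section $p^*\zeta$ is bounded above and below by multiples of $|\sigma|$. By Taylor's theorem $p^*\zeta$ is this monomial times a smooth nowhere zero section. Hence, after shrinking $V$, there is a splitting $p^*E=\lambda\oplus E'$ over $p^{-1}(V)$ in which $p^*\zeta=(\sigma,0)$. By Step 3 we have $w_{m-1}(E')=w_1(\lambda)^{m-1}$. So the Euler number of $(p^*E,p^*\zeta)$ is $\langle w_1(\lambda)^m,[\widetilde T(\R)]\rangle$ modulo $2$. The map $p$ has degree one modulo $2$ on real points, so this is also the Euler number of $(E,\zeta)$, which is odd.
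\end{proof}

\section{Twisted intersection forms}

We now compute $\nu(Z)$ a second time, taking $Y=X$.

\begin{proposition}\label{even}
If the form $\phi$ of Lemma~\ref{form} is anisotropic over $\F$, then $\nu(Z)=0$.
\end{proposition}

The proof needs two lemmas. The universal flat bundle gives a local system $\g_\rho$ of free modules over the coordinate ring of $Z$. Let
\[
C^j=C^j(X,\partial X\cup\mathcal F;\g_\rho)
\]
be the simplicial cochains, let $c_j$ be their ranks, and let $C_j$ be the dual modules. We regard these also as trivial vector bundles over $Z$. The complex computes $H^*(X,\partial X;\g_\rho)$, and
\[
c_0=0,\qquad c_1=\dim T,\qquad c_2+c_4=c_1+c_3 .
\]
Since $Z=r^{-1}(1)$, the normal cone $\mathcal C$ of $Z$ in $T$ is a closed subcone of $C^2$, of pure dimension $c_1$. The following lemma is the analogue in our setting of the isotropy theorem of \cite{OT}.

\begin{lemma}\label{isotropic}
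Every point $y$ of $\mathcal C$ satisfies $dy=0$ and $\langle y\cup y,[X]\rangle=0$, where the cup product is formed using $q$.
\end{lemma}

\begin{proof}
It is enough to treat a non-zero complex point $y$ lying over $z\in Z(\C)$. Choose a holomorphic arc in the blow-up of $T$ along $Z$ that meets the exceptional divisor only at $[y]$. After rescaling $y$, this gives an arc $x(u)$ in $T(\C)$ with $x(0)=z$ and
\[
r(x(u))=1+u^jy+O(u^{j+1})
\]
for some $j\geq1$. By Lemma~\ref{almost} the curvature of $A_{x(u)}$ is $u^j\omega+O(u^{j+1})$. Here $\omega$ is a $2$--form with values in the flat bundle $\g_z$, and it vanishes near $\partial X$. The Bianchi identity shows that $\omega$ is closed.

The holonomy of $A_{x(u)}$ along each edge differs from its label by $O(u^j)$, and is equal to it on $\partial X$. Comparing holonomies around triangles, we see that the cochain obtained by integrating $\omega$ is $\pm y$ plus a relative coboundary. So $y$ is a cocycle representing $\pm[\omega]$.

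The connections are fixed near $\partial X$, so the Chern--Weil integral of $A_{x(u)}$ does not depend on $u$. It vanishes at $u=0$. Its coefficient of $u^{2j}$ is a non-zero multiple of $\int_Xq(\omega\wedge\omega)$, so this integral is zero.
\end{proof}

Next we must find the Witt class of $X$ over all of $Z$ at once. For this we enlarge the field. Let $\F'$ be the function field of the quadric defined by the five-dimensional form $N\perp\langle1\rangle$. Then $\HH\otimes\F'$ contains an element $v_0$ with $N(v_0)=-1$. By the Cassels--Pfister subform theorem \cite{Lam}, an anisotropic four-dimensional Pfister form stays anisotropic over the function field of a five-dimensional form. So $\HH$ remains a division algebra over $\F'$, and $\phi$ remains anisotropic if it was so over $\F$.

Let $R$ be the coordinate ring of $Z$ over $\F'$. Let $L(R)$ be the Witt group of non-singular symmetric forms on finitely generated stably free $R$--modules. Two forms are equal in $L(R)$ when they become isometric after adding hyperbolic forms $\Hyp(R^a)$. As $2$ is invertible, $L(R)$ is the cobordism group of $4$--dimensional symmetric Poincar\'e complexes of free $R$--modules \cite{Ranicki}. So if $\mathcal L$ is a local system of free $R$--modules with a non-singular symmetric form on a $4$--manifold $Y$, and $\mathcal L$ is acyclic on $\partial Y$, there is a signature $\sigma(Y;\mathcal L)\in L(R)$. It is additive under gluing along acyclic boundary components, and it is a bordism invariant for closed manifolds.

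\begin{lemma}\label{witt}
We have $\sigma(X;\g_\rho)=\phi$ in $L(R)$.
\end{lemma}

\begin{proof}
Write $\HH_R=\HH\otimes R$, and let $\rho\colon\pi_1(\widehat X)\to G(R)$ be the universal representation. The homomorphism $\HH_R^1\to G(R)$ has central kernel, and its image is the kernel of a homomorphism to the abelian group $H^1_{\text{\'et}}(R,\mu_2)$. The group $\pi_1(\widehat X)$ has $H_1=H_2=0$, because $H_1(\widehat X)=0$ and $H_2(\widehat X)$ is spherical. So $\rho$ has a unique lift $\tilde\rho$ to $\HH_R^1$.

Define a local system $\mathcal L$ on $\widehat X\times\widehat X$, with fiber $(\HH_R,N)$, by
\[
(\gamma,\gamma')\cdot v=\tilde\rho(\gamma)\,v\,\tilde\rho(\gamma')^{-1}.
\]
Join corresponding base points of $\Sigma_0$ and $\Sigma_1$ by a path $\ell\colon[0,1]\to\widehat X$. By uniqueness of lifts, the restrictions of $\tilde\rho$ to $\Sigma_0$ and $\Sigma_1$ differ by an algebra automorphism of $\HH_R$, namely the holonomy along $\ell$. This automorphism is an isometry. So $\mathcal L$ descends to the space $\mathcal Y$ obtained from $\widehat X\times\widehat X$ by identifying $\Sigma_0\times\Sigma_0$ with $\Sigma_1\times\Sigma_1$.

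Let $\overline X$ be the closed manifold obtained from $\widehat X$ by identifying $\Sigma_0$ with $\Sigma_1$. It has signature $-n$. Choose $f\colon\widehat X\to[0,1]$ with $f(\Sigma_i)=i$, and define three maps $\overline X\to\mathcal Y$ by
\[
j_0(x)=(x,x),\qquad j_1(x)=(x,\ell f(x)),\qquad j_2(x)=(\ell f(x),x).
\]
There is an exact sequence
\[
H_4(\widehat X\times\widehat X)\to H_4(\mathcal Y)\to H_3(\Sigma\times\Sigma).
\]
The diagonal of $\Sigma\times\Sigma$ is homologous to the sum of the two factors. So $[j_0]-[j_1]-[j_2]$ comes from $H_4(\widehat X\times\widehat X)=H_2(\widehat X)\otimes H_2(\widehat X)$, which is generated by maps of $S^2\times S^2$. Oriented bordism in degree four is detected by homology and the signature. Thus $j_0$ is bordant to the union of $j_1$, $j_2$, some maps of $S^2\times S^2$, and $n$ constant maps of $\C\PP^2$. The maps of $S^2\times S^2$ contribute zero to $L(R)$, so
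\[
\sigma(\overline X;j_0^*\mathcal L)=\sigma(\overline X;j_1^*\mathcal L)+\sigma(\overline X;j_2^*\mathcal L)+nN .
\]

By (B) we may cut along $\Sigma$ and compute the first two terms on the right on $\widehat X$. There they are given by the actions $v\mapsto\tilde\rho(\gamma)v$ and $v\mapsto v\tilde\rho(\gamma)^{-1}$. Quaternionic conjugation is an isometry between these local systems, so the two terms are equal. Right multiplication by $v_0$ commutes with the first action and changes the sign of $N$. So the first term equals its negative, and the two terms cancel. For the same reason $N=-N$ in $L(R)$.

Finally, $j_0^*\mathcal L$ is the orthogonal sum of the trivial system $R\cdot1$ and a system that restricts to $\g_\rho$ on $\widehat X$. The trivial system contributes $-n\langle1\rangle$. Cutting along $\Sigma$ and $M$, where $\g_\rho$ is acyclic, we obtain
\[
-n\langle1\rangle+\sigma(X;\g_\rho)-q_P=-nN=-n\langle1\rangle-nq .
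\]
The result now follows from Lemma~\ref{form}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{even}]
We work over $\F'$. Since $\g_\rho$ is acyclic on $\partial X$, the cup product makes $C^*$ a Poincar\'e complex. Ranicki's instant surgery obstruction \cite[Part I, Proposition~4.3]{Ranicki} represents its class as follows. On $C^2\oplus C_3$ take the quadratic form
\[
Q(y,\xi)=\langle y\cup y,[X]\rangle\pm2\xi(dy).
\]
The mapping cone of the duality map is contractible and $C^0=0$, so its differential $C^1\oplus C_4\to C^2\oplus C_3$ is a split injection. The form $Q$ descends to a non-singular form on the cokernel, and this form represents $\sigma(X;\g_\rho)$. The cokernel has rank $2(c_3-c_4)$.

By Lemma~\ref{witt} there are integers $a,l\geq0$ and an isometry
\begin{equation}\label{isometry}
(C^2\oplus C_3,Q)\perp\Hyp(R^a)\;\cong\;(R^{c_1+c_4},0)\perp\phi\perp\Hyp(R^l).
\end{equation}
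Comparing ranks gives $c_3-c_4+a=l+2$. Inside the left-hand side consider the cone
\[
\mathcal C'=\mathcal C\times C_3\times R^a,
\]
where $R^a$ is a Lagrangian of $\Hyp(R^a)$. By Lemma~\ref{isotropic} the quadratic form vanishes at every point of $\mathcal C'$. The cone has pure dimension
\[
e=c_1+c_3+a=(c_1+c_4+1)+(l+1).
\]
It is the product of $\mathcal C$ with a trivial bundle, so it has the same Segre class. Thus $\nu(Z)$ is the degree modulo $2$ of $h^e\cap[\PP(\mathcal C'\oplus1)]$, where $h=c_1(\mathcal O(1))$.

The right-hand side of \eqref{isometry} is a trivial bundle with a constant form. So it gives a morphism from $\PP(\mathcal C'\oplus1)$ to a projective space over $\F'$, under which the hyperplane class pulls back to $h$. Intersect with the $c_1+c_4$ coordinate hyperplanes of the first summand, and with the hyperplane of the added coordinate. This leaves a cycle of dimension $l+1$ whose components map into the smooth quadric $\mathcal Q$, of dimension $2l+2$, defined by $\phi\perp\Hyp(\F'^{\,l})$. It is therefore enough to prove the following claim.

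\emph{If $f\colon V\to\mathcal Q$ is a morphism from a variety of dimension $l+1$, then $f^*h^{l+1}\cap[V]$ is represented by a zero-cycle of even degree.}

Choose a three-dimensional subform $\phi_0$ of $\phi$ and a Lagrangian $I$ of $\Hyp(\F'^{\,l})$. The linear section $S=\mathcal Q\cap\PP(\phi_0\oplus I)$ is reduced of codimension $l+1$, so it represents $h^{l+1}$. It is the cone with vertex $\PP(I)$ over the conic $\phi_0=0$. Hence it is the birational image of a projective bundle $\widetilde S$ over that conic. Since $\mathcal Q$ is smooth, the refined intersection product \cite[Section~8.1]{Fulton} expresses $f^*h^{l+1}\cap[V]$ as the push-forward of a zero-cycle on $V\times_{\mathcal Q}\widetilde S$. This scheme maps to an anisotropic conic, so by Springer's theorem all its closed points have even degree. This proves the claim.
\end{proof}

\section{Obstructing acyclic manifolds}

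We can now prove the remaining results from the introduction.

\begin{proof}[Proof of Theorem~\ref{norm}]
Suppose there is a homology cobordism $X$ and that $\Delta$ is not a norm from $\F(\sqrt\eta)$. Then $\Delta\neq0$, and the form $\langle1,-\eta\rangle\otimes\langle1,-\Delta\rangle$ is anisotropic. So $\phi$ is anisotropic, and Propositions~\ref{odd} and~\ref{even} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis implies $sn\neq0$. The manifold $W$ has an orientation reversing diffeomorphism, and applying it replaces $(s,n)$ by $(-s,-n)$. So we may assume $n>0$.

The algebra $\HH$ splits at one real place, and $\alpha(\pi)$ has finite index in $\mathcal O^1$. By strong approximation \cite[Section~7.7]{MR}, $\alpha(\pi)$ surjects onto $SL_2(\mathcal O_\F/\p^2)$ for all but finitely many primes $\p$ of $\F$. Since $\F$ has odd degree, neither $sn$ nor $4sn+1$ is a square in $\F$. Some automorphism of $\F(\sqrt{sn},\sqrt{4sn+1})$ over $\F$ therefore negates both square roots. By the Chebotarev density theorem we can choose $\p$ as above, not dividing $2sn(4sn+1)$, modulo which both numbers are non-squares.

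Their quotient is then a non-zero square modulo $\p$. So the polynomial $(4sn+1)-sn\,x^2$ has a simple root modulo $\p$. Lift this root to a class modulo $\p^2$ at which the polynomial has valuation exactly one. Choose a knot $J\subset\Sigma$ such that $\tau=\operatorname{tr}\alpha(J)$ lies in this class. Then $\Delta=(4sn+1)-sn\,\tau^2$ has valuation one at $\p$. Moreover $\tau^2-4\equiv1/(sn)$ is a non-square modulo $\p$. In particular $\tau\neq\pm2$, and $\p$ is inert in $\F(\sqrt{\tau^2-4})$. So $\Delta$ is not a norm from this field. By Theorem~\ref{norm}, the manifold $M$ obtained by $\frac1n$ surgery on $K(J,s)$ is not homology cobordant to $\Sigma$.

Place $K=K(J,s)$ and its Seifert surface $F$ in the first summand of $\partial W=\Sigma\,\#-\Sigma$. The curve $b$ is non-separating and unknotted, and it has $F$--framing $s$. The result of $\frac1n$ surgery on $K$ is $M\,\#-\Sigma$. If this bounded an acyclic manifold, attaching a $3$--handle along the connected sum sphere would give a homology cobordism between $\Sigma$ and $M$.
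\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $n=k(s\pm1)$. For fixed $k\geq2$, both $sn$ and $4sn+1$ are quadratic polynomials in $s$, with non-zero discriminants $k^2$ and $16k(k-1)$. For fixed $s$ with $s(s\pm1)\neq0$, both are non-constant linear polynomials in $k$. None of these polynomials is a square. By Hilbert's irreducibility theorem each takes square values only on a set of integers of density zero. Theorem~\ref{main} applies outside these sets.
\end{proof}

\end{document}
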